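\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem*{iconj}{Polynomiality conjecture}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\la}{\lambda}
\newcommand{\LR}{\Lambda_{\mathbb{R}}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Lead}{\operatorname{Lead}}

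\title{On the polynomiality conjecture for Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantized Coulomb branch of a 3-dimensional $\mathcal N=4$ gauge theory is spanned by difference operators with explicit leading terms. Dedushenko, Fan, Pufu and Yacoby conjectured that the lower terms, which describe monopole bubbling, are determined up to a change of basis by the requirement that this span be an algebra. They proved this for products of simple groups of rank at most 2. We prove it for all connected reductive groups, all matter and all masses, up to one sign for each direct factor $Sp(2n)$. We determine when this sign occurs, and show that it does not affect the isomorphism class of the algebra.

We also prove $K$-theoretic and classical versions of this result. For matter of cotangent type, we give a closed formula for all bubbling coefficients as a sum over billiard paths, and we show that polynomiality recovers the algebra of Braverman, Finkelberg and Nakajima.
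\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group with cocharacter lattice $\Lambda$ and Weyl group $W$, and let $\bN$ be a representation of $G$. The quantized Coulomb branch of the corresponding gauge theory can be approached in two ways. Braverman, Finkelberg and Nakajima \cite{BFN} construct it as a convolution algebra. In the physics literature \cite{BDG,DFPY}, it is obtained by abelianization, as an algebra of $W$-invariant difference operators on a Cartan subalgebra. In the second approach, a one-loop calculation attaches an explicit operator $M_\la$ to each $\la\in\Lambda$. The true monopole operator has additional terms,
\begin{equation}\label{eq:bubbled}
\tM_\la=M_\la+\sum_{|\mu|<|\la|}Z_{\la\to\mu}M_\mu ,
\end{equation}
which account for the screening of magnetic charge known as monopole bubbling \cite{KW}. The algebra is spanned by the dressed monopole operators, which are the $W$-symmetrizations of $P\tM_\la$ for polynomials $P$.

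The one-loop calculation does not supply the rational functions $Z_{\la\to\mu}$. They are constrained by {\bf polynomiality}: a product of dressed monopole operators must be a sum of dressed monopole operators, with no denominators in the dressings. This raises two questions:
\begin{enumerate}
\item Does polynomiality determine the coefficients $Z_{\la\to\mu}$?
\item Is there a formula for them which is valid for every group and every charge?
\end{enumerate}
One can always add operators of smaller charge to a given operator without changing the span; this is called {\bf operator mixing}. Dedushenko, Fan, Pufu and Yacoby proposed that there is no other freedom.

\begin{iconj}[{\cite[\S\S 1, 4]{DFPY}, \cite[\S 1]{DR}}]
Polynomiality determines the bubbling coefficients up to operator mixing.
\end{iconj}

In \cite{DFPY}, this is established by direct calculation for products of simple groups of rank at most 2, with full hypermultiplets. Dedushenko and Resnick \cite{DR} recently extended the conjecture to half-hypermultiplets, that is, to matter which is not of cotangent type, and treated products of copies of $SL(2)$. When the algebra is generated by minuscule monopole operators, which do not bubble, there is nothing to determine; this is the case for quiver gauge theories \cite{Weekes}. Our main result answers question (1) in general. It also applies in the $K$-theoretic setting, where the difference operators become $q$-difference operators.

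\begin{itheorem}[Theorem \ref{thm:unique}, Corollary \ref{cor:gauge}]\label{ith:A}
Fix any $G$, any collection of full or half-hypermultiplets, and any masses. In the $K$-theoretic setting, assume that $q$ is not a root of unity.
\begin{enumerate}
\item If $G$ has no direct factor $Sp(2n)$, $n\geq1$, then any two solutions of the polynomiality condition differ by operator mixing.
\item In general, the solutions, if there are any, form exactly $2^d$ classes under operator mixing, for an explicit integer $d$. Each direct factor $Sp(2n)$ contributes at most $1$ to $d$ in the rational setting, and at most $2$ in the $K$-theoretic setting. All solutions span isomorphic algebras.
\end{enumerate}
\end{itheorem}

In the rational setting, the classes in (2) are related by $Z_{\la\to\mu}\mapsto\varepsilon(\la-\mu)Z_{\la\to\mu}$ for characters $\varepsilon\colon\Lambda\to\{\pm1\}$. This sign is already present for $SL(2)$, so it must be allowed in the conjecture; see Example \ref{ex:SL2}.

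We answer question (2) for matter of cotangent type. A billiard path starts at the origin of $\Lambda\otimes\mathbb R$, and may be reflected whenever it meets affine root hyperplanes. Its weight $\wt(\pi)$ is a product of Euler classes and their inverses, attached to the hyperplanes that it meets; see Definition \ref{def:billiard}.

\begin{itheorem}[Theorem \ref{thm:formula}, Corollary \ref{cor:BFN}]\label{ith:B}
For every pair $(G,\bN)$ and all masses, the operators
\[\tM_\la=\sum_{\pi}\wt(\pi)\,u^{\pi(1)}\]
solve the polynomiality condition. Here $\pi$ runs over the billiard paths with initial velocity $\la$, and $u^\mu$ is the shift by $\mu$. In the rational setting, every solution spans an algebra isomorphic to the quantized Coulomb branch of \cite{BFN}.
\end{itheorem}

For half-hypermultiplets, the existence of a solution is a hypothesis of the conjecture in \cite{DR}, and we do not prove it. On the other hand, uniqueness survives in the classical limit: the coordinate ring of the Coulomb branch is, up to the same signs, the only Poisson subalgebra of the abelianized ring with its leading terms (Theorem \ref{thm:classical}).

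Let us describe how these results relate to earlier work. Bubbling terms have been computed directly for classical groups using ADHM or brane constructions; see, for example, \cite{GOP,BDM,ACR}. Klyuev \cite{Klyuev} describes the image of the BFN algebra in difference operators by conditions on poles and residues, in the tradition of \cite{GKV}, and Gaiotto \cite{Gaiotto} takes conditions of this kind as an axiom for $K$-theoretic bubbling. These conditions single out one algebra. The conjecture asserts that there is no other, so we may assume nothing about the poles of $Z_{\la\to\mu}$, and must derive the residue conditions from closure under multiplication.

We do this one divisor at a time. The principle that a Coulomb branch is controlled by the generic points of divisors in its base is due to \cite[Th.~5.26]{BFN}, and is developed uniformly in the rational and $K$-theoretic settings in \cite{Web26}. In the quantized algebra there are infinitely many relevant divisors, and each carries infinitely many unknown residues. We show that multiplication by a suitable $M_\nu$ transports these unknowns from one divisor to a parallel one. Usually we can reach a divisor fixed by a reflection in $W$, where nothing is unknown. Otherwise we are left with a single residue, which satisfies a quadratic equation.

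Section \ref{sec:setup} states the problem precisely and constructs the symmetries responsible for the signs. We prove Theorem \ref{ith:A} in Section \ref{sec:unique} and Theorem \ref{ith:B} in Section \ref{sec:formula}. Section \ref{sec:classical} treats the classical limit. Results of \cite{BFN} are used only to identify our algebras with theirs.

\section{Monopole algebras}\label{sec:setup}

\subsection{Setup and notation}

\subsubsection{Setting}
We work over an algebraically closed field $\kk$ of characteristic $0$. Let $\Lambda^*$ be the character lattice and $\Delta\subset\Lambda^*$ the set of roots. Fix a $W$-invariant Euclidean norm on $\LR=\Lambda\otimes\mathbb R$. We consider two choices of a base $X$:
\begin{enumerate}
\item In the {\bf rational} setting, $X=\Lambda\otimes\kk$, and $\la\in\Lambda$ acts on $X$ by translation.
\item In the {\bf $K$-theoretic} setting, $X=\Lambda\otimes\kk^\times$, and $\la$ acts by multiplication by $q^\la$. Here $q\in\kk^\times$ is not a root of unity, and we fix a square root $q^{1/2}$.
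\end{enumerate}
In both cases we write this action as $x\mapsto x+\la$. A character $\chi\in\Lambda^*$ defines a function on $X$, written $\chi$ or $e^\chi$ respectively, whose fibers we call the level sets of $\chi$. Let
\[R=\kk[X],\qquad K=\kk(X),\qquad S=R^W,\qquad \hW=\Lambda\rtimes W.\]
The group $\hW$ acts on $X$ and on $\LR$, and on $K$ by $(gf)(x)=f(g^{-1}x)$. We write $\bar g\in W$ for the linear part of $g\in\hW$. The algebra of difference operators is
\[D=\bigoplus_{\la\in\Lambda}Ku^\la,\qquad u^\la u^\mu=u^{\la+\mu},\qquad u^\la f=f(\cdot-\la)\,u^\la .\]

\subsubsection{Abelianized monopole operators}
The matter is described by a finite list of pairs $(\chi_i,m_i)$, where $\chi_i\in\Lambda^*$ and the mass $m_i$ lies in $\kk$ or $\kk^\times$ respectively. For $j\in\Z+\frac12$, $\alpha\in\Delta$ and $n\in\Z$, define the Euler classes
\begin{align*}
E_{i,j}&=\chi_i+m_i-j, & E_{\alpha,n}&=\alpha-n &&\text{(rational)},\\
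E_{i,j}&=m_iq^{-j}e^{\chi_i}-1, & E_{\alpha,n}&=q^{-n}e^{\alpha}-1 &&\text{($K$-theoretic)}.
\end{align*}
The abelianized monopole operators are
\begin{equation}\label{eq:gauge}
M_\la=f_\la u^\la,\qquad
f_\la=\frac{\prod_i\prod_{0\le j<\chi_i(\la)}E_{i,j}}{\prod_{\alpha\in\Delta}\prod_{0\le n<\alpha(\la)}E_{\alpha,n}} .
\end{equation}
For matter of {\bf cotangent type}, the $\chi_i$ are the weights of $\bN$, and the mass is constant on each irreducible summand. In this case the list is $W$-stable. For half-hypermultiplets, the $\chi_i$ are the weights of a torus-stable Lagrangian subspace of a symplectic representation. In the rational setting, these are the operators of \cite{DFPY} and \cite{DR}, up to constant factors and a rescaling of $X$ which absorbs the quantization parameter.

Our uniqueness theorem uses only one property of \eqref{eq:gauge}, which is insensitive to such conventions.

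\begin{Definition}\label{def:system}
A {\bf monopole system} is a family $M_\la=f_\la u^\la$, with $f_\la\in K^\times$ and $f_0=1$, with the following property. Write $M_\la M_\mu=c_{\la,\mu}M_{\la+\mu}$. Then each prime divisor along which $c_{\la,\mu}$ has a zero or a pole lies in a level set of some $\chi\in\Lambda^*$ with $\chi(\la)\chi(\mu)<0$.
\end{Definition}

Since $E_{i,j}(\cdot-\la)=E_{i,j+\chi_i(\la)}$, the factors attached to $\chi_i$ cancel from $c_{\la,\mu}$ when $\chi_i(\la)\chi_i(\mu)\geq0$. The same holds for roots. Thus \eqref{eq:gauge} is a monopole system, and it remains one if the $f_\la$ for $\la\neq0$ are multiplied by units of $R$.

\subsubsection{Polynomiality}
Fix a monopole system, and let $W$ act on $D$ by $w(fM_\la)=w(f)M_{w\la}$. We do not assume that this action is multiplicative. For matter of cotangent type, it is the usual action $w(fu^\la)=w(f)u^{w\la}$.

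A {\bf bubbling datum} is a choice, for each dominant $\la$, of an operator \eqref{eq:bubbled} with $Z_{\la\to\mu}\in K$ which is invariant under the stabilizer $W_\la$. Its dressed monopole operators are
\[[P\tM_\la]=\sum_{w\in W/W_\la}w(P\tM_\la),\qquad P\in R^{W_\la}.\]
The datum is {\bf polynomial} if their $\kk$-span is closed under multiplication. Two data $\tM,\tM'$ differ by {\bf operator mixing} if every difference $[P\tM'_\la]-[P\tM_\la]$ is a sum of operators $[P_\mu\tM_\mu]$ with $|\mu|<|\la|$.

It is more convenient to work with the span itself. For $y=\sum y_\la M_\la$ and $C\subset\Lambda$, we call $\sum_{\la\in C}y_\la M_\la$ the {\bf $C$-part} of $y$. Let $D_r$ be the $K$-span of the $M_\la$ with $|\la|\le r$. The {\bf leading part} of an element of $D_r$ is its part on the sphere $|\la|=r$. Put
\[\Lead_r=\Big(\bigoplus_{|\la|=r}RM_\la\Big)^W .\]

\begin{Definition}\label{def:algebra}
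A {\bf monopole algebra} is a subalgebra $A\subset D$ which is contained in $D^W$, such that for every $r\geq 0$ the set of leading parts of elements of $A\cap D_r$ is $\Lead_r$.
\end{Definition}

In particular, $A\cap K=S$. The leading parts of the operators $[P\tM_\la]$ with $|\la|=r$ identify $\bigoplus R^{W_\la}$ with $\Lead_r$. Therefore the span of a polynomial datum is a monopole algebra. Induction on the norm also shows that two data have the same span if and only if they differ by operator mixing. So the conjecture amounts to a classification of monopole algebras.

\subsection{Walls and twists}

\subsubsection{Walls}
For a reflection $s\in W$, the lattice $\{\la\in\Lambda\mid s\la=-\la\}$ has two generators $\pm\gamma$, which we call {\bf primitive coroots}. We can write $s\la=\la-a_\gamma(\la)\gamma$, where $a_\gamma\in\Lambda^*$ and $a_\gamma(\gamma)=2$. For a suitable root $\alpha$, the pair $(\gamma,a_\gamma)$ is either $(\alpha^\vee,\alpha)$ or $(\alpha^\vee/2,2\alpha)$.

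For $n\in\Z$, let $\sigma_{\gamma,n}\in\hW$ be the map $x\mapsto sx+n\gamma$. On $\LR$, it is the reflection in the hyperplane $a_\gamma=n$. Its fixed locus in $X$ is given by $a_\gamma=n$ or by $e^{a_\gamma}=q^n$, depending on the setting. A {\bf wall of type $(\gamma,n)$} is an irreducible component $H$ of this locus. The types $(\gamma,n)$ and $(-\gamma,-n)$ are the same, so we can always take $n\geq0$. The translate $H-\nu$ is a wall of type $(\gamma,n-a_\gamma(\nu))$.

For any prime divisor $H\subset X$, let $R_H\subset K$ be its local ring, and let $I_H\subset\hW$ be the subgroup which fixes $H$ pointwise.

\begin{Lemma}\label{lem:walls}
If $H$ is not a wall, then $I_H=1$. If $H$ is a wall of type $(\gamma,n)$ and $\sigma=\sigma_{\gamma,n}$, then $I_H=\{1,\sigma\}$, and:
\begin{enumerate}
\item $|\sigma\la|^2-|\la|^2=n\,(n-a_\gamma(\la))\,|\gamma|^2$.
\item If $a_\gamma(\la)a_\gamma(\mu)\geq0$, then $c_{\la,\mu}$ is a unit of $R_H$.
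\item If $f\in K$ has at most a simple pole along $H$, then $f+\sigma f\in R_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Lambda$ acts freely on $X$, the group $I_H$ embeds in $W$. Its image fixes pointwise the tangent hyperplane to $H$ at a smooth point, so it is trivial or generated by a reflection $s$. If $x\mapsto sx+\nu$ lies in $I_H$, then so does its square, which is translation by $\nu+s\nu$. Hence $\nu\in\Z\gamma$. This determines $I_H$.

Part (1) is a direct calculation. Part (2) follows from Definition \ref{def:system}, because a character which is constant on $H$ is proportional to $a_\gamma$. Part (3) holds because $\sigma$ acts trivially on $H$ and by $-1$ on its conormal bundle.
\end{proof}

\subsubsection{Twists}
We call a primitive coroot $\gamma$ {\bf even} if $a_\gamma(\Lambda)=2\Z$, and then we write $b_\gamma=a_\gamma/2\in\Lambda^*$. Otherwise $a_\gamma(\Lambda)=\Z$. Two even primitive coroots $\gamma\neq\pm\gamma'$ are orthogonal, since $a_\gamma(\gamma')a_{\gamma'}(\gamma)$ is a multiple of $4$ in the interval $[0,4)$.

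Let $O$ be a $W$-orbit of even primitive coroots. Define units of $R$ by
\[\varepsilon_O(\la)=\prod_{\gamma\in O/\pm1}(-1)^{b_\gamma(\la)},\qquad
\vartheta_O(\la)=\prod_{\gamma\in O/\pm1}q^{-b_\gamma(\la)^2/2}\,e^{b_\gamma(\la)b_\gamma},\]
where the second is used only in the $K$-theoretic setting. Any product $\theta$ of these functions satisfies
\[\theta(\la+\mu)=\theta(\la)\cdot\theta(\mu)(\cdot-\la),\qquad \theta(w\la)=w(\theta(\la)).\]
Thus $fM_\la\mapsto\theta(\la)fM_\la$ is an algebra automorphism of $D$ which commutes with $W$ and preserves each $\Lead_r$. We call it the {\bf twist} by $\theta$. Twists permute the monopole algebras. If $A$ is spanned by a datum with coefficients $Z_{\la\to\mu}$, then its twist is spanned by the datum with coefficients $\theta(\mu)\theta(\la)^{-1}Z_{\la\to\mu}$.

\section{Uniqueness}\label{sec:unique}

Throughout this section, we fix a monopole system and a monopole algebra $A$. For each $W$-orbit in $\Lambda$, choose an element $V_\la\in A\cap D_{|\la|}$ with leading part $\sum_{\mu\in W\la}M_\mu$, so that $V_{w\la}=V_\la$. We know nothing yet about its lower terms.

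\subsection{Codimension-$1$ structure}
For a prime divisor $H\subset X$, let $A_H=R_HA\subset D$. This is a left $R_H$-module and a right $A$-module.

\begin{Lemma}\label{lem:hartogs}\hfill
\begin{enumerate}
\item The set of leading parts of elements of $A_H\cap D_r$ is $R_H\Lead_r$. In particular, their coefficients lie in $R_H$.
\item $A=D^W\cap\bigcap_HA_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring $S$ is normal and $R$ is finite over it, so the localization of $S$ at the image of $H$ is a discrete valuation ring. Thus $R_H$ is flat over $S$. For a $K$-vector space $U$ with a semilinear action of $W$, Galois descent gives $R_H\otimes_SU^W=K\otimes_{K^W}U^W\cong U$. Take $U=D/D_r$, and note that $A/(A\cap D_r)\subset U^W$. By flatness, the map
\[R_H\otimes_S\big(A/(A\cap D_r)\big)\to D/D_r\]
is injective. Hence $A_H\cap D_r=R_H(A\cap D_r)$, which proves (1).

Suppose that $y\in D^W\cap D_r$ lies in every $A_H$. By (1), the coefficients of its leading part lie in $\bigcap_HR_H=R$, so this leading part lies in $\Lead_r$. Subtracting an element of $A$ and inducting on the norm proves (2).
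\end{proof}

\begin{Lemma}\label{lem:split}
If $C\subset\Lambda$ is an $I_H$-orbit, then the $C$-part of any element of $A_H$ lies in $A_H$.
\end{Lemma}

\begin{proof}
The ring $R_H\otimes_\kk S$ acts on $D$ by left and right multiplication, and preserves $A_H$. It acts on $KM_\la$ through the homomorphism $\phi_\la\colon h\otimes f\mapsto h\,f(\cdot-\la)$ to $R_H$.

Suppose that $f(\cdot-\la)$ and $f(\cdot-\mu)$ agree on $H$ for all $f\in S$. Since $S$ separates $W$-orbits and $H$ is irreducible, there is a single $w\in W$ such that $x-\mu=w(x-\la)$ for all $x\in H$. Then $x\mapsto w(x-\la)+\mu$ is an element of $I_H$ which sends $\la$ to $\mu$. So if $\la\in C$ and $\mu\notin C$, some difference $f(\cdot-\la)-f(\cdot-\mu)$ is a unit of $R_H$, and the kernels of $\phi_\la$ and $\phi_\mu$ are comaximal.

Now let $y\in A_H$. By the Chinese remainder theorem, some element of $R_H\otimes S$ acts by $1$ on $KM_\la$ for $\la\in C$, and by $0$ on the finitely many other terms of $y$.
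\end{proof}

Thus $A_H=\bigoplus_CA_{H,C}$, where $A_{H,C}$ consists of the elements supported on the orbit $C$.

\begin{Lemma}\label{lem:blocks}\hfill
\begin{enumerate}
\item If $C=\{\la\}$, then $A_{H,C}=R_HM_\la$.
\item If $C=\{\la,\la'\}$ with $|\la|=|\la'|$, then $A_{H,C}$ does not depend on $A$.
\item If $C=\{\la,\la'\}$ with $|\la|<|\la'|$, then there is a unique $z_H(\la)\in K/R_H$ such that
\[A_{H,C}=R_HM_\la\oplus R_H\big(M_{\la'}+z_H(\la)M_\la\big).\]
\item If $H$ is a wall of type $(\gamma,n)$ with $n>0$, and $a_\gamma(\nu)\le n$, then $M_\nu A_{H-\nu}\subset A_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In cases (1) and (2), Lemmas \ref{lem:hartogs}(1) and \ref{lem:split} show that $A_{H,C}$ is the set of $C$-parts of elements of $R_H\Lead_{|\la|}$. In case (3), the $C$-part of $V_\la$ is $M_\la$, and that of $V_{\la'}$ has the form $M_{\la'}+zM_\la$. These span $A_{H,C}$, by two applications of Lemma \ref{lem:hartogs}(1).

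In (4), Lemma \ref{lem:walls}(1) shows that $\nu$ is either fixed by $I_H$ or the shorter element of its orbit. So $M_\nu\in A_H$, and $M_\nu R_{H-\nu}A=R_HM_\nu A\subset A_H$.
\end{proof}

By Lemma \ref{lem:walls}(1), case (3) occurs exactly when $H$ is a wall of type $(\gamma,n)$ with $n>0$ and $a_\gamma(\la)<n$. We conclude that the classes $z_H(\la)$ for these $H$ and $\la$ determine $A$.

\subsection{Transport between walls}

\begin{Proposition}\label{prop:transport}
Let $H$ be a wall of type $(\gamma,n)$ with $n>0$, and suppose that $a_\gamma(\la)<n$.
\begin{enumerate}
\item If $n\in a_\gamma(\Lambda)$, then $z_H(\la)$ does not depend on $A$.
\item Otherwise $\gamma$ is even, and $z_H(\la)$ depends on $A$ only through $z_{H'}(0)$, for a wall $H'$ of type $(\gamma,1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $a=a_\gamma$ and $\la'=\sigma_{\gamma,n}\la$, and let $s\in W$ be the reflection attached to $\gamma$.

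(1) Choose $\nu\in\Lambda$ with $a(\nu)=n$, and put $\mu=\la-\nu$. Then $a(\mu)<0$ and $\la'=\nu+s\mu$. The wall $H-\nu$ has type $(\gamma,0)$, so $\{\mu,s\mu\}$ is an $I_{H-\nu}$-orbit. Applying Lemma \ref{lem:split} to $V_\mu$, we find that $M_\mu+M_{s\mu}\in A_{H-\nu}$. By Lemma \ref{lem:blocks}(4),
\[M_\nu(M_{s\mu}+M_\mu)=c_{\nu,s\mu}M_{\la'}+c_{\nu,\mu}M_\la\in A_H .\]
Both $a(\nu)$ and $a(s\mu)$ are positive, so $c_{\nu,s\mu}$ is a unit of $R_H$ by Lemma \ref{lem:walls}(2). Thus $z_H(\la)=c_{\nu,\mu}/c_{\nu,s\mu}$.

(2) Here $\gamma$ is even and $n$ is odd. Choose $\nu$ with $a(\nu)=n-1$, so that $H'=H-\nu$ has type $(\gamma,1)$. Put $\mu=\la-\nu$ and $\mu'=s\mu+\gamma$. Then $a(\mu)\le0$ and $\la'=\nu+\mu'$. The set $\{\mu,\mu'\}$ is an $I_{H'}$-orbit with $|\mu|<|\mu'|$.

Let $z\in K$ represent $z_{H'}(0)$, so that $M_\gamma+z\in A_{H'}$. Then $(M_\gamma+z)V_\mu\in A_{H'}$. The $\{\mu,\mu'\}$-part of this product involves only the terms of $V_\mu$ indexed by $\mu$, $\mu'$, $\mu'-\gamma=s\mu$ and $\mu-\gamma=s\mu'$. The terms at $\mu'$ and $s\mu'$ vanish, since these are longer than $\mu$. The other two belong to the leading part. Therefore
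\[M_\gamma M_{s\mu}+zM_\mu\in A_{H'} .\]
Multiplying on the left by $M_\nu$ and using Lemma \ref{lem:blocks}(4), we obtain
\[c_{\nu,\gamma}\,c_{\nu+\gamma,s\mu}\,M_{\la'}+z(\cdot-\nu)\,c_{\nu,\mu}\,M_\la\in A_H .\]
Since $a$ is non-negative on $\nu$, $\gamma$ and $s\mu$, the coefficient of $M_{\la'}$ is a unit of $R_H$. Dividing by it expresses $z_H(\la)$ in terms of $z$.
\end{proof}

\subsection{The remaining residue}
Now let $\gamma$ be even, and let $H$ be a wall of type $(\gamma,1)$. Let $t$ be the local equation $a_\gamma-1$ or $q^{-1}e^{a_\gamma}-1$ of $H$. The next lemma is a local version of the pole cancellation carried out for $SL(2)$ in \cite{DFPY,DR}.

\begin{Lemma}\label{lem:quadratic}
The class $z_H(0)$ has at most a simple pole, so it is determined by its residue $\rho_H(A)=(tz_H(0))|_H\in\kk(H)$. The function $t^2c_{\gamma,-\gamma}$ lies in $R_H$, and
\begin{equation}\label{eq:quadratic}
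\rho_H(A)^2=-(t^2c_{\gamma,-\gamma})|_H .
\end{equation}
If $\rho_H(A)=0$, then $c_{\gamma,-\gamma}\in R_H$. Finally, $\rho_{wH}(A)=w(\rho_H(A))$ for $w\in W$.
\end{Lemma}

\begin{proof}
Let $\sigma=\sigma_{\gamma,1}$, and let $z$ be the coefficient of $M_0$ in $V_\gamma$. The $\{0,\gamma\}$-part of $V_\gamma$ is $y=M_\gamma+z$, so $y\in A_H$ and $z$ represents $z_H(0)$. The function $z$ is $W$-invariant and also represents $z_{wH}(0)$, which will give the last claim. Note that $f(\cdot-\gamma)=\sigma f$ for every $f\in K^W$.

For $f\in S$, we have
\[(\sigma f)y-yf=(\sigma f-f)z\in A_H\cap K=R_H .\]
Since $I_H\cap W=1$, the map $X\to X/W$ is \'etale at a general point of $H$. So the differentials of the elements of $S$ span the cotangent space there, and $\sigma$ acts non-trivially on this space. We can thus choose $f$ so that $\sigma f-f$ vanishes to order exactly $1$ along $H$. This shows that $z$ has at most a simple pole.

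Next, the $\{0,\gamma\}$-part of $yV_\gamma$ is
\[(\sigma z+z)M_\gamma+c_{\gamma,-\gamma}+z^2\in A_H .\]
By Lemma \ref{lem:walls}(3), we have $\sigma z+z\in R_H$. Subtracting $(\sigma z+z)y$ gives
\[c_{\gamma,-\gamma}-z\cdot\sigma z\in R_H .\]
The remaining claims follow, since $(t\,\sigma z)|_H=-\rho_H(A)$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{Definition}
A wall $H$ is {\bf ambiguous} if it has type $(\gamma,1)$ with $\gamma$ even, and $c_{\gamma,-\gamma}$ has a pole along $H$.
\end{Definition}

\begin{Theorem}\label{thm:unique}
Suppose that a monopole system admits a monopole algebra. Then the set of ambiguous walls is $W$-stable. If it consists of $d$ orbits, then there are exactly $2^d$ monopole algebras, and any two of them are related by a twist.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:quadratic}, the ambiguous walls are those with $\rho_H(A)\neq0$, and they form a $W$-stable set. Let $A'$ be another monopole algebra. By \eqref{eq:quadratic}, we have $\rho_H(A')=\pm\rho_H(A)$, and the sign is constant on each orbit of ambiguous walls. By Proposition \ref{prop:transport}, these $d$ signs determine all the classes $z_H(\la)$ for $A'$. By Lemmas \ref{lem:blocks} and \ref{lem:hartogs}(2), they determine $A'$.

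It remains to realize every choice of signs by a twist of $A$. If $H$ has type $(\gamma,1)$, then the twist by $\theta$ sends $M_\gamma+z$ to $\theta(\gamma)M_\gamma+z$, so it divides $\rho_H$ by $\theta(\gamma)|_H$. By the orthogonality of even primitive coroots, $\varepsilon_O(\gamma)=\vartheta_O(\gamma)=1$ for $\gamma\notin O$, while
\[\varepsilon_O(\gamma)=-1,\qquad\vartheta_O(\gamma)=q^{-1/2}e^{b_\gamma}\qquad\text{for }\gamma\in O .\]
In the rational setting, the walls of type $(\gamma,1)$ with $\gamma\in O$ form one $W$-orbit, and $\varepsilon_O$ changes the sign on this orbit alone. In the $K$-theoretic setting, they form two orbits, given by $e^{b_\gamma}=q^{1/2}$ and $e^{b_\gamma}=-q^{1/2}$. Here $\varepsilon_O$ changes both signs, and $\vartheta_O$ changes only the second.
\end{proof}

Twists of a polynomial datum are again polynomial data. So if one polynomial datum exists, then there are exactly $2^d$ up to operator mixing. To finish the proof of Theorem \ref{ith:A}, we compute $d$ for a gauge theory. We use the standard fact about root data that a root is divisible by $2$ in $\Lambda^*$ exactly when it is a long root of a direct factor $Sp(2n)$ of $G$. This includes the case $Sp(2)=SL(2)$.

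\begin{Corollary}\label{cor:gauge}
Suppose that the system \eqref{eq:gauge}, possibly rescaled by units, admits a monopole algebra. A wall $H$ of type $(\gamma,1)$ is ambiguous if and only if both of the following hold:
\begin{enumerate}
\item $\gamma=\alpha^\vee$ for a long root $\alpha$ of a direct factor $Sp(2n)$ of $G$.
\item None of the classes $E_{i,j}$, for $j$ between $0$ and $\chi_i(\gamma)$, vanishes identically on $H$.
\end{enumerate}
In particular, if $G$ has no such factor, then the monopole algebra is unique.
\end{Corollary}

\begin{proof}
We may assume that $\gamma$ is even. Up to a unit, $c_{\gamma,-\gamma}$ is the product of the classes in (2), divided by a product of classes $E_{\beta,n}$ with $\beta\in\Delta$. Let $\alpha$ be the root which is a positive multiple of $a_\gamma$. In the denominator, only the factors with $\beta=\pm\alpha$ can vanish on $H$.

If $\gamma=\alpha^\vee/2$, these factors are $E_{\alpha,0}E_{-\alpha,-1}$. They do not vanish on $H$, where $2\alpha=1$ or $e^{2\alpha}=q$. If $\gamma=\alpha^\vee$, then (1) holds, and the factors are $E_{\alpha,0}E_{\alpha,1}E_{-\alpha,-1}E_{-\alpha,-2}$. Their product vanishes to order $2$. By Lemma \ref{lem:quadratic}, the function $c_{\gamma,-\gamma}$ cannot have a simple pole along $H$, so it has a pole exactly when (2) holds.
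\end{proof}

\section{A formula for the bubbling coefficients}\label{sec:formula}

In this section the matter is of cotangent type, and $M_\la$ is given by \eqref{eq:gauge}. We continue to treat both settings at once.

\subsection{Billiard paths}
For $\eta\in\LR$, let $\Gamma_\eta\subset\hW$ be the finite group generated by the reflections $x\mapsto s_\alpha x+\alpha(\eta)\alpha^\vee$, for the roots with $\alpha(\eta)\in\Z$. It fixes $\eta$, and $\Gamma_0=W$. For a direction $v\in\LR$, put
\[p(\eta,v)=\prod_{\substack{\chi_i(\eta)\in\Z+1/2\\ \chi_i(v)>0}}E_{i,\chi_i(\eta)},\qquad
d(\eta,v)=\prod_{\substack{\alpha(\eta)\in\Z\\ \alpha(v)>0}}E_{\alpha,\alpha(\eta)} .\]
Since the matter is $W$-stable, we have $g\,p(\eta,v)=p(g\eta,\bar gv)$ for $g\in\hW$, and likewise for $d$.

\begin{Definition}\label{def:billiard}
A {\bf billiard path} of type $\la\in\Lambda$ is a continuous piecewise linear path $\pi\colon[0,1]\to\LR$ with $\pi(0)=0$ and initial velocity $\la$, such that for each $0<\tau<1$ we have $\pi'(\tau^+)=\bar g\,\pi'(\tau^-)$ for some $g\in\Gamma_{\pi(\tau)}$. Its {\bf weight} is
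\[\wt(\pi)=\prod_{0\le\tau<1}\frac{p(\pi(\tau),\pi'(\tau^+))}{d(\pi(\tau),\pi'(\tau^+))} .\]
\end{Definition}

All but finitely many factors in this product are $1$. Each linear piece of $\pi$ has the form $\tau\mapsto g(\tau\la)$, for $g$ in the affine Weyl group. Hence $\pi(1)\in\Lambda$, and $\pi$ can only bend at the finitely many times when $\alpha(\tau\la)\in\Z$ for a root with $\alpha(\la)\neq0$. In particular, there are finitely many billiard paths of type $\la$.

\begin{Theorem}\label{thm:formula}
The operators
\begin{equation}\label{eq:formula}
\tM_\la=\sum_{\pi\text{ of type }\la}\wt(\pi)\,u^{\pi(1)}
\end{equation}
form a polynomial bubbling datum.
\end{Theorem}

By Theorem \ref{thm:unique}, every polynomial datum is then obtained from this one by a twist and operator mixing. Billiard paths are close relatives of the one-skeleton galleries of Gaussent and Littelmann \cite{GL}, and \eqref{eq:formula} has the shape of a fixed point formula on a Bott--Samelson variety. Our proof is algebraic.

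\begin{Example}\label{ex:minimal}
Let $G$ be simple with highest root $\beta$, and work in the rational setting. There are two billiard paths of type $\beta^\vee$: the straight one, and the one which turns back at $\beta^\vee/2$. So $\tM_{\beta^\vee}=M_{\beta^\vee}+Z$, where
\[Z=\frac{\prod_i\prod_j(\chi_i+m_i-j)}{(1-\beta)\prod_{\alpha(\beta^\vee)>0}\alpha}.\]
Here $j\in\Z+\frac12$ runs over the values with $0\le j<\chi_i(\beta^\vee)/2$ or $\chi_i(\beta^\vee)/2\le j<0$. This gives the smallest monopole operator for $G_2$, $F_4$ and $E_8$, for any $\bN$.
\end{Example}

\begin{Example}\label{ex:SL2}
Let $G=SL(2)$, with coordinate $x=\alpha/2$, and let $\bN$ be a sum of copies of the defining representation with masses $m_1,\dots,m_k$. Then
\[M_{\alpha^\vee}=\frac{\prod_i(x+m_i-\frac12)}{2x(2x-1)}\,u^{\alpha^\vee},\qquad
Z(x)=\frac{\prod_i(m_i+\frac12-x)}{2x(1-2x)} .\]
Reducing $Z(x)+Z(-x)$ modulo $S$, we see that the algebra of Theorem \ref{thm:formula} and its twist contain the operators
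\[M_{\alpha^\vee}+M_{-\alpha^\vee}\mp\frac{2m_1\cdots m_k}{4x^2-1},\]
respectively. If $m_1\cdots m_k\neq0$, and in particular if $k=0$, their difference is not a polynomial. So the two solutions are not related by operator mixing. If one of the masses vanishes, the monopole algebra is unique.
\end{Example}

\subsection{Residue conditions}
We will construct the algebra first, and then check that it contains the dressed versions of \eqref{eq:formula}. To follow a path as it moves, we need a module for each point of $\LR$. This device comes from the extended category of \cite[\S 3]{Web16}; the residue conditions that we impose are of the kind used in \cite{GKV,Klyuev}.

For $\eta,\eta'\in\LR$, define
\[\Phi(\eta,\eta')=\prod_i\prod_{\chi_i(\eta)\le j<\chi_i(\eta')}E_{i,j},\qquad
B^\eta=\bigoplus_{\la\in\Lambda}R\,\Phi(\eta,\la)u^\la,\qquad B^\eta_H=R_HB^\eta .\]
Comparing the intervals which index the products, we see that
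\begin{equation}\label{eq:Phi}
g\Phi(\eta,\eta')=\Phi(g\eta,g\eta'),\qquad
\Phi(\eta,\eta')\Phi(\eta',\eta'')\in R\,\Phi(\eta,\eta'').
\end{equation}
Suppose that $H$ lies in a level set of a root $\alpha$. Then only the factors with $\chi_i$ proportional to $\alpha$ can vanish on $H$. So, up to a unit of $R_H$, the function $\Phi(\eta,\eta')$ depends only on $\alpha(\eta)$ and $\alpha(\eta')$, and
\begin{equation}\label{eq:Phi-local}
\Phi(\eta,\eta')\Phi(\eta',\eta'')\in R_H^\times\,\Phi(\eta,\eta'')\qquad\text{if }\alpha(\eta)\le\alpha(\eta')\le\alpha(\eta'').
\end{equation}

Let $\hW$ act on the vector space $D$ by $g*(fu^\la)=g(f)u^{g\la}$. Then $W$ acts as before, by algebra automorphisms, and $\nu\in\Lambda$ acts by left multiplication by $u^\nu$. So this action commutes with right multiplication by $D^W$. We have $g*B^\eta=B^{g\eta}$.

We call $H$ a {\bf root wall} if it is a component of the zero set of some $E_{\alpha,n}$. The pair $(\alpha,n)$ is then unique up to sign. Let $\sigma$ be the generator $x\mapsto s_\alpha x+n\alpha^\vee$ of $I_H$, let $t$ be a local equation of $H$, and choose $\xi\in\LR$ with $\alpha(\xi)=n$. The module $B^\xi_H$ is $\sigma$-stable and does not depend on $\xi$. Put
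\[Q_H=\{y\in t^{-1}B^\xi_H\mid \sigma*y-y\in B^\xi_H\}.\]
By Lemma \ref{lem:walls}(3), we can also write
\begin{equation}\label{eq:Q}
Q_H=\Big\{\sum_\la h_\la\Phi(\xi,\la)u^\la\ \Big|\ th_\la\in R_H,\ \ h_\la+h_{\sigma\la}\in R_H\Big\},
\end{equation}
so $Q_H$ is a $\sigma$-stable $R_H$-module. For $y\in D$, let $\partial y=t^{-1}y+\sigma*(t^{-1}y)$.

\begin{Lemma}\label{lem:Q}
We have $\partial Q_H\subset Q_H$ and $Q_H=B^\xi_H+\partial B^\xi_H$.
\end{Lemma}

\begin{proof}
Let $y\in Q_H$ and $b=y-\sigma*y\in B^\xi_H$. Then
\[\partial y=t^{-1}b+\big(t^{-1}+\sigma(t^{-1})\big)(\sigma*y).\]
The coefficient in the second term lies in $R_H$, so $\partial y\in t^{-1}B^\xi_H$. Since $\partial y$ is $\sigma$-invariant, it lies in $Q_H$. The second claim follows from the identity $2y=b+\partial(ty)$.
\end{proof}

Now define
\[L^\eta_H=\begin{cases}B^\eta_H+\Phi(\eta,\xi)Q_H&\text{if $H$ is a root wall},\\ B^\eta_H&\text{otherwise},\end{cases}
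\qquad L^\eta=\bigcap_HL^\eta_H,\qquad A^\circ=L^0\cap D^W .\]
These do not depend on the choices of $\xi$ and $t$. If $\alpha(\eta)=n$, then $L^\eta_H=Q_H$. Each $L^\eta$ is an $R$-module containing $B^\eta$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:L}
g*L^\eta=L^{g\eta},\qquad\Phi(\eta,\eta')L^{\eta'}\subset L^\eta .
\end{equation}

\begin{Lemma}\label{lem:upper}
The space $A^\circ$ is an algebra, and the leading part of each element of $A^\circ\cap D_r$ lies in $\Lead_r$.
\end{Lemma}

\begin{proof}
{\bf Multiplication:} Let $y\in A^\circ$. By \eqref{eq:L}, we have $\Phi(\eta,\la)u^\la y\in\Phi(\eta,\la)L^\la\subset L^\eta$. Thus $B^\eta_Hy\subset L^\eta_H$ for all $\eta$ and $H$. For a root wall, this gives $B^\xi_Hy\subset Q_H$. Since $\partial$ commutes with right multiplication by $y$, Lemma \ref{lem:Q} shows that $Q_Hy\subset Q_H$. Hence $L^0y\subset L^0$, and $A^\circ$ is an algebra.

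{\bf Leading parts:} Let $y=\sum y_\mu u^\mu\in A^\circ\cap D_r$ and $|\la|=r$. We must show that $y_\la\in R_Hf_\la$ for every $H$. This is clear unless $H$ is a root wall. In that case, choose the sign of $(\alpha,n)$ so that $n\geq0$. There are functions $h_\mu$ as in \eqref{eq:Q} such that
\begin{equation}\label{eq:coefficients}
y_\mu\in R_H\Phi(0,\mu)+h_\mu\Phi(0,\xi)\Phi(\xi,\mu)\qquad\text{for all }\mu .
\end{equation}
By \eqref{eq:Phi}, the ratio $y_\la/\Phi(0,\la)$ has at most a simple pole along $H$, and it has none if $h_\la\in R_H$. There are three cases.
\begin{enumerate}
\item If $\alpha(\la)>n$, or if $n=0$ and $\alpha(\la)<0$, then the denominator in \eqref{eq:gauge} vanishes on $H$. So a simple pole is allowed.
\item If $\alpha(\la)=n$, then $\sigma\la=\la$, and $h_\la\in R_H$ by \eqref{eq:Q}.
\item If $n>0$ and $\alpha(\la)<n$, then $|\sigma\la|>r$, so $y_{\sigma\la}=0$. Since $0<n<\alpha(\sigma\la)$, equations \eqref{eq:Phi-local} and \eqref{eq:coefficients} show that $h_{\sigma\la}\in R_H$. Hence $h_\la\in R_H$ by \eqref{eq:Q}.\qedhere
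\end{enumerate}
\end{proof}

\begin{Lemma}\label{lem:symmetrize}
Let $\eta,v\in\LR$, and let $\Gamma'=\{g\in\Gamma_\eta\mid\bar gv=v\}$. If $y\in L^\eta$ is $\Gamma'$-invariant, then
\[\sum_{g\in\Gamma_\eta/\Gamma'}g*\big(d(\eta,v)^{-1}y\big)\in L^\eta .\]
\end{Lemma}

\begin{proof}
The term for $g$ is $d(\eta,\bar gv)^{-1}(g*y)$, and $g*y\in L^\eta$. So every term lies in $L^\eta_H$, unless $H$ is a root wall for a pair $(\alpha,n)$ with $\alpha(\eta)=n$. In that case $L^\eta_H=Q_H$, and $\sigma\in\Gamma_\eta$ permutes the terms. If $\alpha(\bar gv)=0$, then $d(\eta,\bar gv)$ is a unit of $R_H$, and the term lies in $Q_H$. The other terms are exchanged in pairs by $\sigma$, and their denominators vanish to order $1$ along $H$. The sum of each pair therefore lies in $\partial Q_H\subset Q_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The straight path contributes $f_\la u^\la=M_\la$. Every billiard path of type $\la$ has length $|\la|$, so every other one ends at a point of smaller norm. The group $W_\la$ permutes the paths compatibly with their weights. Thus \eqref{eq:formula} is a bubbling datum.

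Let $0<\tau_1<\dots<\tau_l<1$ be the times at which $\alpha(\tau\la)\in\Z$ for some root with $\alpha(\la)\neq0$. Put $\tau_0=0$, $\tau_{l+1}=1$ and $\eta_k=\tau_k\la$. An element of $\Gamma_{\eta_k}$ whose linear part fixes $\la$ also fixes $0$, so it lies in $W_\la$. Conversely, $W_\la$ is generated by reflections which lie in $\Gamma_{\eta_k}$. So for $\eta=\eta_k$ and $v=\la$, the group $\Gamma'$ of Lemma \ref{lem:symmetrize} is $W_\la$.

For $1\le k\le l+1$, define $Y_k$ as in \eqref{eq:formula}, but sum only over the paths which are straight on $[0,\tau_k]$, and keep only the factors of the weight with $\tau\geq\tau_k$. This element is $W_\la$-invariant, and $Y_{l+1}=u^\la\in L^\la$. For $k\le l$, such a path leaves $\eta_k$ with velocity $\bar g\la$ for a unique coset $gW_\la\subset\Gamma_{\eta_k}$. Applying $g^{-1}$ to the rest of the path gives a bijection from the paths with this velocity to those which are straight on $[0,\tau_{k+1}]$. Therefore
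\[Y_k=\sum_{g\in\Gamma_{\eta_k}/W_\la}g*\Big(\frac{\Phi(\eta_k,\eta_{k+1})}{d(\eta_k,\la)}\,Y_{k+1}\Big),\qquad
[P\tM_\la]=\sum_{w\in W/W_\la}w*\Big(\frac{P\,\Phi(0,\eta_1)}{d(0,\la)}\,Y_1\Big).\]
By \eqref{eq:L}, Lemma \ref{lem:symmetrize} and descending induction, we have $Y_k\in L^{\eta_k}$ for all $k$. One more application gives $[P\tM_\la]\in L^0$.

So the span of the dressed monopole operators is contained in $A^\circ$. Their leading parts exhaust $\Lead_r$, so Lemma \ref{lem:upper} and induction on the norm show that this span is the algebra $A^\circ$.
\end{proof}

\begin{Remark}
The endpoint of a billiard path of type $\la$ lies in the convex hull of $W\la$, and differs from $\la$ by an element of the coroot lattice. It is thus a weight of the irreducible representation of the Langlands dual group with highest weight $\la$. This is the usual selection rule for bubbling \cite{KW}. We assumed only that $|\mu|<|\la|$ in \eqref{eq:bubbled}, so up to operator mixing, the selection rule is a consequence of polynomiality.
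\end{Remark}

\subsection{Comparison with the BFN construction}\label{sec:BFN}
Take $\kk=\C$ in the rational setting. Let $\mathcal A_\hbar$ be the quantized Coulomb branch that \cite{BFN} attaches to $(G,\bN^*)$, deformed by the torus which scales the irreducible summands of $\bN$. The dual appears only to match conventions. We use the following facts from \cite[Rem.~5.23, \S 6]{BFN}; see also \cite[App.~A]{BFN2}.
\begin{enumerate}
\item Equivariant localization gives a homomorphism from $\mathcal A_\hbar$ to the $W$-invariant $\hbar$-difference operators on $X$, with $\hbar$ and the functions $\alpha+n\hbar$ inverted.
\item The algebra $\mathcal A_\hbar$ is filtered by dominant coweights. The subquotient for $\la$ is free of rank $1$ over $R^{W_\la}[\hbar,m]$, generated by the fundamental class over the orbit $\mathsf{Gr}^\la$ in the affine Grassmannian.
\item A lift of $P$ times this class maps to $\sum_{w\in W/W_\la}w(Pe_\la u^\la)$ plus terms which are lower in the dominance order. Here $e_\la$ is the Euler class of $z^\la\bN^*[[z]]/(z^\la\bN^*[[z]]\cap\bN^*[[z]])$ divided by that of the tangent space to $\mathsf{Gr}^\la$ at $z^\la$.
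\end{enumerate}
Specialize the masses, and specialize $\hbar$ to the value $\pm1$ for which the shift operators agree with ours. Call the resulting algebra $\mathcal A$. Then $e_\la=\pm f_\la$, with a sign which depends only on the orbit $W\la$.

\begin{Corollary}\label{cor:BFN}
Every monopole algebra for \eqref{eq:gauge} is a twist of the image of $\mathcal A$, and is isomorphic to $\mathcal A$. If $G$ has no direct factor $Sp(2n)$, then it is equal to this image.
\end{Corollary}

\begin{proof}
A dominant coweight which is lower in the dominance order has smaller norm. So (2) and (3) show that the map $\mathcal A\to D$ is injective, and that its image is a monopole algebra. Now apply Theorem \ref{thm:unique} and Corollary \ref{cor:gauge}.
\end{proof}

\section{The classical limit}\label{sec:classical}

Finally, we consider the commutative abelianization of \cite{BDG}, in the rational setting. Replace $D$ by the commutative group algebra $K[\Lambda]$. Definitions \ref{def:system} and \ref{def:algebra} still make sense, and the system \eqref{eq:gauge} becomes
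\begin{equation}\label{eq:classical}
f_\la=\frac{\prod_{\chi_i(\la)>0}(\chi_i+m_i)^{\chi_i(\la)}}{\prod_{\alpha(\la)>0}\alpha^{\alpha(\la)}} .
\end{equation}
Lemma \ref{lem:hartogs} holds with the same proof. Lemma \ref{lem:split} used the difference between left and right multiplication by $S$, and the Poisson bracket takes over this role. For a rational $1$-form $\omega$ on $X$, let $\delta_\omega$ be the $K$-linear map with $\delta_\omega(M_\la)=\omega(\la)M_\la$. Up to sign, $\delta_{df}$ is the Poisson bracket with $f$. A {\bf classical monopole algebra} is a monopole algebra in $K[\Lambda]$ which is stable under $\delta_{df}$ for all $f\in S$.

\begin{Theorem}\label{thm:classical}
For any monopole system in $K[\Lambda]$, any two classical monopole algebras are related by the twist by a product of the characters $\varepsilon_O$.
\end{Theorem}

\begin{proof}
Let $A$ be a classical monopole algebra. Then $A_H$ is an $R_H$-algebra, and it is stable under $\delta_\omega$ for every $\omega$ in the $R_H$-span of $dS$. If $H$ is not a root hyperplane, then $X\to X/W$ is \'etale at its generic point, so this span contains all constant forms. Hence $A_H$ is $\Lambda$-graded, and $A_H=\bigoplus_\la R_HM_\la$ by Lemma \ref{lem:hartogs}(1).

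Now let $H$ be the fixed hyperplane of a reflection $s$, with primitive coroot $\gamma$. Write $a=a_\gamma$, and let $t$ denote $a$ as a function on $X$. The map $X/\langle s\rangle\to X/W$ is \'etale at the generic point of $H$. So the span of $dS$ contains $t\,dt$ and the constant forms which vanish on $\gamma$. In particular, $A_H$ is graded by $\Lambda/\Z\gamma$. On each coset of $\Z\gamma$, the norm is an increasing function of $|a|$.

If $\gamma$ is even, put $\nu=\gamma$; otherwise choose $\nu$ with $a(\nu)=1$. Taking graded parts of the elements $V_\la$ and applying $\delta_{t\,dt}$, we find that $A_H$ contains
\begin{equation}\label{eq:generators}
M_\kappa\ \ (a(\kappa)=0),\qquad y_+=M_\nu+M_{s\nu}+z,\qquad y_-=t(M_\nu-M_{s\nu}).
\end{equation}
Here $z\in K^W$ is the coefficient of $M_0$ in $V_\gamma$ if $\gamma$ is even, and $z=0$ otherwise.

These elements generate $A_H$ over $R_H$. Indeed, any $\la$ with $a(\la)>0$ has the form $k\nu+\kappa$ with $k>0$ and $a(\kappa)=0$. By Lemma \ref{lem:hartogs}(1), an element of $A_H\cap D_{|\la|}$ supported on $\la+\Z\gamma$ has leading part $PM_\la+P'M_{s\la}$, where $P,P'\in R_H$ are congruent modulo $t$. By Definition \ref{def:system}, the elements $y_+^kM_\kappa$ and $y_-y_+^{k-1}M_\kappa$ have leading parts $cM_\la+c'M_{s\la}$ and $t(cM_\la-c'M_{s\la})$, for units $c,c'$ of $R_H$. These span all possible leading parts, and the claim follows by induction on $k$.

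Thus $A_H$ depends only on the class of $z$ in $K/R_H$, and we may assume that $\gamma$ is even. We have
\[t^2y_+^2-y_-^2=2t^2z\,y_++t^2(4c_{\gamma,-\gamma}-z^2)\in A_H .\]
Its leading part shows that $t^2z\in R_H$, and it follows that $t^2(4c_{\gamma,-\gamma}-z^2)\in R_H$. Hence the square of $(t^2z)|_H$ is $(4t^4c_{\gamma,-\gamma})|_H$, which does not depend on $A$. The restriction $(t^2z)|_H$ determines $z$ modulo $R_H$, because an $s$-invariant function which vanishes on $H$ does so to order at least $2$. So $A_H$ is determined by a sign. Since $z$ is $W$-invariant, there is one such sign for each orbit $O$ of even primitive coroots, and the twist by $\varepsilon_O$ changes that sign alone. Lemma \ref{lem:hartogs}(2) completes the proof.
\end{proof}

For matter of cotangent type, the facts recalled in Section \ref{sec:BFN} have classical counterparts \cite[\S\S 5, 6]{BFN}. They show that the coordinate ring of the mass-deformed Coulomb branch embeds in $K[\Lambda]$ as a classical monopole algebra for \eqref{eq:classical}. By Theorem \ref{thm:classical}, every Poisson subalgebra of $K[\Lambda]^W$ with these leading parts is isomorphic to it.

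\end{document}
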